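# Certifying low-dimensional chaos under noise of unknown distribution

Claude

*Autonomous unpublished manuscript*

**Whether a noisy recording comes from a chaotic system is usually decided by tests that carry no error guarantee. Here we give an assay, cross-titration, that turns one scalar record into a lower confidence bound on the topological entropy of the unknown system. The bound is valid at every record length, under white or colored measurement noise of any amplitude and unknown distribution. For interval maps and surface diffeomorphisms with a given smoothness bound, autonomous or periodically forced, it rises in the limit to at least the entropy of the observed attractor. The same statistic separates deterministic from noise-driven dynamics. We also prove that no assay can offer these guarantees for general planar maps or three-dimensional diffeomorphisms.**

Poon, Li and Wu [1] argued that the largest Lyapunov exponent is an unreliable signature of chaos in forced and noisy systems. In its place they proposed noise titration [2] as a sufficient test of low-dimensional chaos, with the noise limit as a relative measure of intensity. Their evidence was numerical, and the claim of sufficiency is disputed [3]. They also left open how to tell deterministic from noise-induced fluctuations under strong measurement noise, a problem they thought might be intractable.

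We replace that claim with theorems. We take chaos to mean positive topological entropy, which implies the Li–Yorke chaos on which ref. [1] builds [4]. The results are stated in the main text and proved in Methods.

## Distinguishing chaotic from regular dynamics in noise

An assay of chaos should meet four criteria:

- (*i*) *Validity*: false alarms have bounded probability for every nonchaotic system in a stated class.
- (*ii*) *Completeness*: chaotic attractors in that class are eventually detected.
- (*iii*) *Robustness*: the distribution and amplitude of the noise need not be known.
- (*iv*) *Calibration*: the output measures a dynamical invariant.

Noise titration assumes that linear models describe nonchaotic signals as well as nonlinear models do. At any fixed memory $k$, this fails even for the 2-cycle $\pm1$ in Gaussian white noise of variance $\sigma^2$. The best forecast is then $\tanh\big(\sigma^{-2}\sum_{j=1}^k(-1)^jY_{n-j}\big)$, and good polynomial approximations to it beat every linear model of that memory (criterion *i*). Later classifiers [5,6] are validated on benchmarks and have no comparable error bounds.

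Rigorous methods avoid the main difficulty in criterion *iii*. The Lyapunov test of ref. [7] uses exactly observed states. The Conley-index certificates of ref. [8] assume exact inputs and a Gaussian-process prior on the map. Removing Gaussian noise from a chaotic orbit is generally impossible [9], and least-squares fitting can be inconsistent once the model family has positive entropy [10].

The closest work is on blind deconvolution. Gassiat, Le Corff and Lehéricy [11], following ref. [12], showed that a two-component signal can be identified when the components carry independent unknown noises. Its support can then be estimated [13]. We use their contrast function. Their theorem requires every competing signal to satisfy a dependence condition, and it does not cover noise with unknown autoregressive coloring. Nor does estimating block distributions give the entropy, since long periodic orbits approximate those of a chaotic attractor. Our main new step is a one-sided comparison: any bounded stationary signal compatible with the data, even through the wrong filter, has at least the entropy of the true deterministic one.

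## Cross-titration of deterministic chaos in measurement noise

### *The assay*

We observe $Y_n=s_n+W_n$ for $n=1,\dots,N$. The signal $s$ is bounded, and the noise $W$ is stationary and independent of $s$.

Fix integers $p,q\ge0$. Fix also a compact set $\mathcal A$ of real polynomials of degree at most $p$, with constant term 1 and no zeros in the closed unit disc. Let $B$ be the backshift. We assume throughout that, for some unknown $b\in\mathcal A$, the process $e=b(B)W$ is *$q$-dependent*: $(e_n)_{n\le0}$ is independent of $(e_n)_{n>q}$. This covers white noise ($p=q=0$) and stable ARMA noise with arbitrary innovations. No moments are required.

A *model* is a continuous map $f$ of a compact metric space with a continuous real observable $g$. Let $\mathcal F$ be a family of models that is compact under uniform convergence. A *candidate* is a sequence $r_n=g(f^nx)$, with $(f,g)\in\mathcal F$ and any initial state $x$.

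Take a sequence $y$, a filter $a\in\mathcal A$ and a block length $m$. Put $u=a(B)y$ and

$$\varphi_y(t,z)=\operatorname{average}_n\,\exp i\big[t\cdot(u_{n-m+1},\dots,u_n)+z\cdot(u_{n+q+1},\dots,u_{n+q+m})\big],$$

where $p+m\le n\le N-q-m$. The *imbalance* between $y$ and $r$ is

$$I(y,r)=\varphi_y(t,z)\,\varphi_r(t,0)\,\varphi_r(0,z)-\varphi_r(t,z)\,\varphi_y(t,0)\,\varphi_y(0,z).\tag{1}$$

Let $\Delta_m(y,r)$ be its root mean square over $[-1,1]^{2m}$.

Equation 1 compares two mixtures: the data plus a shuffled copy of the candidate, and the candidate plus a shuffled copy of the data. Shuffling means drawing the two blocks at independent times. The correctly filtered noise contributes equally to both mixtures.

Fix $0<\alpha\le1/2$. A candidate *balances* the data if, for some $a\in\mathcal A$,

$$\Delta_m(Y,r)\le\tau_m:=17\sqrt{\frac{(m+q)\log(N^3/\alpha)}{N}}\quad\text{for all }m\ge1\text{ with }2m+p+q\le N/2.\tag{2}$$

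Writing $h(f)$ for topological entropy, the assay reports

$$\hat h_N=\inf\{h(f):\text{ a candidate from }(f,g)\in\mathcal F\text{ balances the data}\},$$

with $\hat h_N=\infty$ if none does. Minimizing over a confidence set in this way follows Donoho [14].

### *Autonomous deterministic chaos*

Say that $s$ *settles on* a stationary process $X=(X_n)_{n\in\mathbb Z}$ if its empirical block distributions converge to those of $X$. This holds for almost every orbit of an ergodic measure, and throughout the basin of a physical measure. The support $\mathcal X\subset\mathbb R^{\mathbb Z}$ of $X$ is the *observed attractor*. Its topological entropy is

$$H(X)=\lim_{\varepsilon\to0}\limsup_{m\to\infty}\frac1m\log S(m,\varepsilon),\tag{3}$$

where $S(m,\varepsilon)$ is the largest number of $m$-blocks of $\mathcal X$ that are $\varepsilon$-separated in the maximum norm.

We need only a weak form of determinism:

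**(D)** There is a linear form $\ell$ in finitely many coordinates $x_n$, $n\le0$, whose maximizers on $\mathcal X$ all agree at times $n\ge1$.

Condition (D) holds if $X_{n+1}$ is a continuous function of the preceding $k$ values: take for $\ell$ the inner product with a $k$-block of largest Euclidean norm. It also holds, with $\ell=x_0$ and no embedding assumption, if $g$ attains its maximum over the attractor at a single state.

**Theorem 1.** *Let $h$ be lower semicontinuous on $\mathcal F$.*

*(a) If $s$ is generated by $(f,g)\in\mathcal F$ from any initial state, then*
$$\mathbb P\big(\hat h_N\le h(f)\text{ for all }N\big)\ge1-\alpha .$$
*Almost surely, $\hat h_N\le h(f)$ for all large $N$.*

*(b) If $s$ settles on a process $X$ satisfying (D), then almost surely $\liminf\hat h_N\ge H(X)$.*

*(c) In case (b), let $p=0$ and $\kappa<H(X)$. There is a constant $C$, depending only on $s,\mathcal F,q,\kappa$, with the following property. If $\mathbb E|W_n|\le\sigma$ and $\sigma\ge1$, then with probability at least $1-\alpha$ we have $\hat h_N>\kappa$ whenever $N\ge C\sigma^C\log(N/\alpha)$.*

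Thus $\hat h_N>0$ certifies chaos with confidence $1-\alpha$, however often the record is inspected. If the observed attractor carries the full entropy of $f$, then $\hat h_N\to h(f)$. For a typical orbit of $x\mapsto1-2x^2$, the assay converges to $\log2$ even under Cauchy noise of any scale. In particular, no finite amount of measurement noise neutralizes chaos. In the setting of (c), stronger noise costs only polynomially more data.

The hypothesis holds for the following families, for any $K$. In each case we allow all $K$-Lipschitz observables bounded by $K$, and compactness follows from the Arzelà–Ascoli theorem.

- **All $K$-Lipschitz maps of a compact interval.** Entropy is lower semicontinuous on continuous interval maps [15].
- **All diffeomorphisms of a closed surface with $Df$ and $Df^{-1}$ bounded by $K$ and $K$-Lipschitz.** The entropy of such a map is approximated by that of its hyperbolic horseshoes, which persist under $C^1$ perturbation [16].
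- **Time-one maps of a $C^1$-compact set of star vector fields**, a class that includes Lorenz-type flows. Lower semicontinuity is Theorem B of ref. [17].

### *Nonautonomous deterministic chaos*

Let maps $f_1,\dots,f_P$ from either of the first two families act in cyclic order, and include the phase in the state. The entropy is $h(f_P\circ\dots\circ f_1)/P$. This is again lower semicontinuous, so Theorem 1 applies without knowledge of the forcing waveform.

This covers the periodically driven map $x_{n+1}=2.4\sin x_n+T_n$ of ref. [1]. Condition (D) holds because $T_n=x_{n+1-P}-2.4\sin x_{n-P}$.

## Cross-titration of noise-driven dynamics

Earlier methods for separating dynamic from measurement noise assume known equations [18] or a diffusion model [19]. We instead ask whether any deterministic candidate balances the data.

For any $k$ and $K$, let $\mathcal D$ consist of the sequences in $[-K,K]$ that obey $r_{n+1}=G(r_{n-k+1},\dots,r_n)$ for some $K$-Lipschitz $G:[-K,K]^k\to[-K,K]$. These are the candidates of a compact family, and they may be chaotic.

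**Theorem 2.** *If $s\in\mathcal D$, then with probability at least $1-\alpha$ some candidate in $\mathcal D$ balances the data at every $N$. Suppose instead that $s$ settles on $X$ and that one of the following holds.*

*(a) We have $p=q=0$ and*
$$X_{n+1}=F(X_{n-k+1},\dots,X_n)+\eta_{n+1}.$$
*Here $F$ is continuous, and the $\eta_n$ are i.i.d., independent of the past, with compact support $E$. For every $x\in\mathbb R^k$, the function $u\mapsto F(x_2,\dots,x_k,F(x)+u)$ is nonconstant on $E$.*

*(b) The process $X$ is uniformly mixing ($\phi$-mixing), and for no $a\in\mathcal A$ is $a(B)b(B)X$ a $(q+2p)$-dependent process.*

*Then, almost surely, no candidate in $\mathcal D$ balances the data once $N$ is large.*

Case (a) needs no mixing. It covers every ergodic regime of the noise-driven sine map of ref. [1], however weak the dynamic noise and however strong the measurement noise. Case (b) allows colored measurement noise and nonadditive dynamic noise. For white measurement noise, its dependence condition says only that $X$ is not itself i.i.d.

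For directly observed interval maps in white noise, the assay with $\mathcal D$ and $k=1$ therefore has three eventual readings. It gives $\hat h_N=0$ for a zero-entropy map, $0<\hat h_N<\infty$ for a chaotic attractor, and $\hat h_N=\infty$ for noise-driven dynamics as in Theorem 2.

## A dimension threshold for detecting chaos

The guarantees for interval maps and surface diffeomorphisms become impossible one dimension higher, even when the noise is known.

**Theorem 3.** *There is a polynomial map $F_0$ of the square, with a smooth observable and an ergodic measure whose signal satisfies (D) and has $H(X)=\log2$, such that the following hold. Let $\mathcal U$ be any $C^\infty$ neighborhood of $F_0$, and let the noise be white Gaussian with known positive variance.*

*(a) Suppose a procedure has probability at most $\alpha$ of ever announcing chaos on any orbit of any zero-entropy map in $\mathcal U$. Then the same bound holds on every orbit of $F_0$.*

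*(b) No decision rule has error probability tending to zero both for all ergodic measures of $F_0$ with (D) and $H(X)>0$, and for all ergodic measures of zero-entropy maps in $\mathcal U$.*

*The same is true for a $C^\infty$ diffeomorphism $F_0$ of $S^2\times[-1,1]$.*

It is known that small perturbations can destroy entropy in higher dimensions [20], and our example uses the familiar device of a slow drift. Part (b) adds an alternating construction in the spirit of Ornstein and Weiss [21]. It shows that the obstruction persists for stationary signals and unlimited data.

## Discussion

Cross-titration meets criteria *i–iv* on nonparametric classes of systems (Table 1). To our knowledge, no earlier method gives either a finite-sample confidence bound on topological entropy or a consistent estimate of it under measurement noise of unknown distribution and arbitrary size.

| Dynamics | What noisy data can establish |
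|---|---|
| Interval maps and surface diffeomorphisms, autonomous or periodically forced | A valid entropy bound that reaches the attractor's entropy (Theorem 1) |
| Noise-driven systems | Eventual separation from all candidates in $\mathcal D$ (Theorem 2) |
| General planar maps and three-dimensional diffeomorphisms | No assay is both valid and complete (Theorem 3) |

**Table 1.** Scope of the results.

The results have limits. The smoothness bound and the noise class must be specified in advance. The certificate concerns the system, so the chaotic set it reveals need not be attracting. The threshold in Eq. 2 is conservative and we give no efficient algorithm for the minimization, so we make no claim of sensitivity on short records. Finally, Theorem 2 detects dynamic noise but does not measure how chaotic a noise-driven system is.

## Methods

We condition on the signal throughout.

### *Validity*

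**Lemma 1.** *Use the filter $a=b$, and let $\chi$ be the characteristic function of $m$ consecutive values of $e$. There is a random variable $Z_m$ such that, for every candidate $r$, the root mean square of*
$$I(Y,r)-\chi(t)\chi(z)\,I(s,r)$$
*is at most $Z_m$. For $m$ as in Eq. 2, $\mathbb P(Z_m>\tau_m)\le\sqrt2\,\alpha/N^3$.*

*Proof.* The two blocks are more than $q$ steps apart, so $\mathbb E\varphi_Y(t,z)=\chi(t)\chi(z)\varphi_s(t,z)$. Put $J=\varphi_Y-\mathbb E\varphi_Y$, and let $Z_m$ be the root mean square of $|J(t,z)|+|J(t,0)|+|J(0,z)|$. The first claim follows because characteristic functions have modulus at most 1.

The average $\varphi_Y$ has at least $N/2$ terms. Those whose times agree modulo $d=2(m+q)$ are independent. Let $S$ be the real or imaginary part of $J$ at any fixed frequency. Hoeffding's lemma within each residue class, and Hölder's inequality across classes [22], give

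$$\mathbb Ee^{\lambda S}\le e^{\lambda^2v/2},\qquad v=2d/N.\tag{4}$$

Averaging over a centered Gaussian $\lambda$ of variance $1/(2v)$ gives $\mathbb Ee^{S^2/(4v)}\le\sqrt2$. Now $Z_m^2$ is at most 18 times an average of such $S^2$, so Jensen's inequality gives $\mathbb Ee^{Z_m^2/(72v)}\le\sqrt2$. Since $\tau_m^2/(72v)\ge\log(N^3/\alpha)$, Markov's inequality completes the proof. ∎

*Proof of Theorem 1(a) and the first claim of Theorem 2.* Since $I(s,s)=0$, the true signal balances the data whenever $Z_m\le\tau_m$ for all relevant $m$. The failure probabilities, summed over $m\le N/4$ and all $N$, total less than $\alpha$. The almost sure claim follows from the Borel–Cantelli lemma. ∎

### *Cancelling the noise*

For a stationary process $U$, write $\Phi_U(t)=\mathbb E\exp(i\sum_nt_nU_n)$.

**Lemma 2.** *Let $s$ settle on $X$. Almost surely, the following holds for every choice of candidates and filters along a sequence $N\to\infty$ such that $\Delta_m(Y,r)\to0$ for each $m$.*

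*Along a subsequence, the models converge to some $(f,g)$ and the filters to some $a$. Put $c=ab$. There is a stationary process $R$ generated by $(f,g)$ such that $U=c(B)X$ and $V=c(B)R$ satisfy*

$$\Phi_U(t+z)\,\Phi_V(t)\,\Phi_V(z)=\Phi_V(t+z)\,\Phi_U(t)\,\Phi_U(z)\tag{5}$$

*for all absolutely summable complex $t$ supported on $n\le0$, and all finitely supported $z$ on $n>q+2p$.*

*Proof.* Two facts hold almost surely. First, the empirical block distributions of $Y$ are tight, by the ergodic theorem for $W$. Second, those of $b(B)Y$ converge to the distributions of the independent sum $b(B)X+e$. This follows from Eq. 4 and the Borel–Cantelli lemma at rational frequencies.

Pass to a subsequence along which the models, the filters, the empirical measures of the candidate orbits and the empirical block distributions of $Y$ all converge. The limiting orbit measure is $f$-invariant. Sampling $x$ from it defines $R_n=g(f^nx)$, which we extend to negative times by stationarity. Let $Y^*$ be the limiting data process. Then $c(B)Y^*$ has the law of the independent sum $c(B)X+a(B)e$.

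By bounded convergence and continuity, the limiting imbalance vanishes on every cube $[-1,1]^{2m}$. So Eq. 5 holds for the pair $a(B)Y^*,a(B)R$ at small real frequencies of finite support, with $t$ on $n\le0$ and $z$ on $n>q$. The filter $b(B)$ looks back at most $p$ steps. Hence Eq. 5 also holds for $c(B)Y^*,c(B)R$, with $z$ on $n>q+2p$.

The values of $a(B)e$ on $n\le0$ and on $n>q+2p$ are independent. They therefore contribute the same factor to both sides, and this factor is nonzero near the origin. Cancelling it gives Eq. 5 for $U,V$ near the origin. Both processes are bounded, so analytic continuation extends the identity to all finitely supported complex frequencies. Dominated convergence extends it to summable $t$. ∎

The power series of $1/c$ is absolutely summable. Given a linear form $\ell$ in the past and $\lambda>0$, we can therefore choose $t$ so that $i\sum t_nU_n=\lambda\ell(X)$. The same $t$ gives $i\sum t_nV_n=\lambda\ell(R)$. Let $\mathbf U,\mathbf V$ be corresponding finite blocks of $U,V$ at times after $q+2p$. Equation 5 becomes

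$$\frac{\mathbb E\big[e^{\lambda\ell(X)}e^{iz\cdot\mathbf U}\big]}{\mathbb E\,e^{\lambda\ell(X)}}\;\mathbb Ee^{iz\cdot\mathbf V}=\frac{\mathbb E\big[e^{\lambda\ell(R)}e^{iz\cdot\mathbf V}\big]}{\mathbb E\,e^{\lambda\ell(R)}}\;\mathbb Ee^{iz\cdot\mathbf U}.\tag{6}$$

The two fractions are characteristic functions under exponentially tilted laws.

### *The entropy comparison*

**Lemma 3.** *In Lemma 2, if $X$ satisfies (D), then $H(R)\ge H(X)$.*

*Proof.* Take $\ell$ from (D) and let $\lambda\to\infty$ in Eq. 6. The tilted law of $X$ concentrates on the maximizers of $\ell$ in $\mathcal X$. The block $\mathbf U$ involves $X$ only at positive times, so it takes a single value $\mathbf u^*$ on these maximizers.

The tilted laws of $\mathbf V$ lie in a fixed compact set. Along a subsequence they converge to the law of some random vector $\boldsymbol\xi$. Hence

$$\mathbf V+\mathbf u^*\overset{d}{=}\mathbf U+\boldsymbol\xi,\qquad\boldsymbol\xi\text{ independent of }\mathbf U.$$

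For every block length, the support of $\mathbf V$ therefore contains a translate of the support of $\mathbf U$. Translation preserves $\varepsilon$-separation, so Eq. 3 gives $H(V)\ge H(U)$.

Finally, $c(B)$ is continuous and injective on bounded two-sided sequences, and it commutes with the shift. Thus $H(U)=H(X)$ and $H(V)=H(R)$. ∎

*Proof of Theorem 1(b).* Suppose $\hat h_N<\kappa$ infinitely often. Choose balancing candidates with $h(f_N)\le\kappa$. Since $\tau_m\to0$ for each $m$, Lemmas 2 and 3 apply. Passing through an observable cannot increase entropy, so

$$H(X)\le H(R)\le h(f)\le\liminf h(f_N)\le\kappa.\qquad∎$$

*Proof of Theorem 1(c).* There exist $m_0$, $N_0$ and $\delta>0$ such that, for $N\ge N_0$, every candidate from a model of entropy at most $\kappa$ has $\Delta_m(s,r)\ge\delta$ for some $m\le m_0$. Otherwise a diagonal sequence would satisfy Lemma 2 with zero noise, and the preceding proof would give $H(X)\le\kappa$.

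The functions $I(s,r)$ are entire in $(t,z)$ and uniformly bounded on bounded sets. By Montel's theorem, those with $\Delta_m\ge\delta$ lie in a compact set that excludes zero. So for some $j$, each has a Taylor coefficient of degree at most $j$ whose modulus exceeds a fixed positive constant.

On $[-\rho,\rho]^{2m}$, the Taylor polynomial of degree $j$ then has root mean square at least a constant times $\rho^j$, by rescaling and equivalence of norms. The remainder is $O(\rho^{j+1})$. Hence $I(s,r)$ has root mean square at least $c_1\rho^j$ on this cube for $\rho\le\rho_0$, with uniform constants $c_1,\rho_0>0$.

Take $\rho=\min\{\rho_0,1/(2m_0)\}/\sigma$. On the small cube, $|\chi-1|\le m\rho\sigma\le1/2$. This cube occupies a fraction $\rho^{2m}$ of $[-1,1]^{2m}$. On the event that all $Z_m\le\tau_m$, Lemma 1 gives

$$\Delta_m(Y,r)\ge\tfrac14c_1\rho^{\,j+m_0}-\tau_m .$$

For a sufficiently large $C$, the condition $N\ge C\sigma^C\log(N/\alpha)$ ensures that $N\ge N_0$ and that this bound exceeds $\tau_m$. Then no model of entropy at most $\kappa$ balances the data. The balancing models form a compact set and $h$ is lower semicontinuous, so $\hat h_N>\kappa$. ∎

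### *Detection of dynamic noise*

Suppose candidates in $\mathcal D$ balance the data infinitely often. Lemma 2 gives a process $R$ that obeys a continuous recurrence of order $k$. We derive a contradiction in each case of Theorem 2.

*Case (a).* Here $c=1$, and by stationarity Eq. 5 holds at every splitting time. Split off one coordinate at a time near the origin, and continue analytically. For blocks of length $k+2$ this gives

$$\mathbf X+\mathbf R'\overset{d}{=}\mathbf R+\mathbf X'.$$

The summands are independent, and a prime denotes a vector with the same marginals but independent coordinates. Taking convex hulls of supports gives

$$C_X+Q_R=C_R+Q_X,\tag{7}$$

where $Q_R$ and $Q_X$ are cubes.

For a compact convex set $C$, let $C^0$ be the face obtained by maximizing $x_1$, then $x_2$, and so on up to $x_k$. Let $C^+$ and $C^-$ be the subfaces of $C^0$ on which $x_{k+2}$ is largest and smallest. Let $w$ denote width in the coordinate $x_{k+1}$. These faces and widths add under Minkowski sums.

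For a cube, the three faces have equal width. For $C_R$ all three widths vanish, because the first $k$ coordinates of $\mathbf R$ determine the next. Equation 7 therefore forces

$$w(C_X^+)=w(C_X^-)=w(C_X^0).$$

Let $x^*$ be the lexicographically largest $k$-block of $\mathcal X$, and put $\Psi(u)=F(x_2^*,\dots,x_k^*,F(x^*)+u)$. Then $C_X^0$ is the convex hull of the points

$$\big(x^*,\,F(x^*)+u,\,\Psi(u)+u'\big),\qquad u,u'\in E.$$

Equality of the three widths means that both $\min E$ and $\max E$ maximize $\Psi$ on $E$, and that both minimize it. So $\Psi$ is constant on $E$, contrary to the hypothesis.

*Case (b).* The process $R$ satisfies (D). Use its form $\ell$ in Eq. 6, with blocks consisting of a single time $n>q+2p$. As in Lemma 3 with the roles reversed,

$$U_n+v^*\overset{d}{=}V_n+\xi_n .$$

Here $v^*$ is a constant, $\xi_n$ is independent of $V_n$, and the law of $\xi_n$ is a limit of tilted laws of $U_n$. Hence $\operatorname{Var}V_n=\operatorname{Var}U_n-\operatorname{Var}\xi_n$.

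The tilt depends on $X$ only at times $\le0$. By uniform mixing, the tilted law of $U_n$ approaches its stationary law in total variation as $n\to\infty$, uniformly in $\lambda$. So the difference of variances tends to zero, and by stationarity $V$ is constant. Equation 5 then reads $\Phi_U(t+z)=\Phi_U(t)\Phi_U(z)$. Thus $U$ is $(q+2p)$-dependent, contrary to the hypothesis. ∎

### *Impossibility in higher dimensions*

For the planar example, put $T_u(x)=(1-u^2)(1-2x^2)$ on $[-1,1]$ and observe $x$. For the diffeomorphism, let $T_u$ be a smooth family of diffeomorphisms of $S^2$, with $T_{\pm1}$ the identity and $T_0$ Smale's horseshoe map with affine branches. Observe a smooth function equal to the expanding coordinate on the horseshoe.

In both cases $T_0$ has an invariant set coded continuously by the full 2-shift. An invariant measure of positive entropy on the shift gives a signal with $H(X)>0$, and the fair Bernoulli measure gives $H(X)=\log2$. These signals obey a continuous first-order recurrence, so they satisfy (D).

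For a small smooth function $\psi\ge0$ and $u\in[-1,1]$, define

$$F_\psi(x,u)=\Big(T_u(x),\;u+\tfrac1{10}(1-u^2)\big(u^2+\psi(x)\big)\Big).$$

The second coordinate is increasing in $u$ and fixes $u=\pm1$. In the spherical case $F_0$ is a diffeomorphism, and so is $F_\psi$ for small $\psi$. On $u=0$, the map $F_0$ acts as $T_0$.

The coordinate $u$ never decreases along orbits. Every invariant measure of $F_\psi$ therefore lives on $\{u=\pm1\}\cup\{u=0,\ \psi=0\}$. By the variational principle, $h(F_\psi)=0$ whenever the zero set of $\psi$ is empty or is a $T_0$-invariant set of zero entropy.

*Proof of Theorem 3(a).* Take $\psi\equiv\delta>0$ and let $\delta\to0$. From any initial state, the first $N$ signal values converge to those of $F_0$. With Gaussian noise, the laws of the data converge in total variation. So under $F_0$ the probability of an announcement by time $N$ is at most $\alpha$. Now let $N\to\infty$. ∎

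*Proof of Theorem 3(b).* Suppose such a rule exists. Let $\beta_N(\omega)$ be the probability that it reports chaos at time $N$ on the $T_0$-orbit with code $\omega$. Because the noise is Gaussian, $\beta_N$ is continuous.

We construct nested subshifts $\Sigma_j$. Each consists of all concatenations of two distinct words of a common length $L_j$, together with their shifts, and so has entropy $(\log2)/L_j$. Start with the full shift.

Given $\Sigma_j$, choose an ergodic measure $\mu_j$ of positive entropy on it. By assumption, $\int\beta_{N_j}\,d\mu_j>2/3$ for some $N_j\ge j$. Choose two $\mu_j$-generic sequences that start at word boundaries and have different forward halves. This is possible because positive entropy provides uncountably many generic forward halves.

Take their initial segments of length $L_{j+1}$, a large multiple of $L_j$, as the two words of $\Sigma_{j+1}\subset\Sigma_j$. By genericity and uniform continuity of $\beta_{N_j}$, for large $L_{j+1}$ every invariant measure on $\Sigma_{j+1}$ gives $\beta_{N_j}$ a mean above $1/2$.

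The intersection $\bigcap_j\Sigma_j$ is nonempty and has zero entropy. Any ergodic measure $\mu$ on it satisfies $\int\beta_{N_j}\,d\mu>1/2$ for all $j$. Let $\Lambda$ be the closed invariant set that this intersection codes. Choose a smooth $\psi\ge0$ with zero set $\Lambda$, scaled so that $F_\psi\in\mathcal U$.

Then $h(F_\psi)=0$, and $\mu$ gives an ergodic measure of $F_\psi$ on $\Lambda\times\{0\}$. For this measure the rule errs with probability above $1/2$ at every $N_j$, a contradiction. ∎

## References

1. C.-S. Poon, C. Li, G.-Q. Wu, A unified theory of chaos linking nonlinear dynamics and statistical physics, arXiv:1004.1427 (2010).
2. C.-S. Poon, M. Barahona, *Proc. Natl. Acad. Sci. USA* **98**, 7107 (2001).
3. U. S. Freitas, C. Letellier, L. A. Aguirre, *Phys. Rev. E* **79**, 035201 (2009).
4. F. Blanchard, E. Glasner, S. Kolyada, A. Maass, *J. Reine Angew. Math.* **547**, 51 (2002).
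5. D. Toker, F. T. Sommer, M. D'Esposito, *Commun. Biol.* **3**, 11 (2020).
6. J. Choi, A. L. Chanu, J.-M. Park, arXiv:2608.07109 (2026).
7. M. Shintani, O. Linton, *J. Econometrics* **120**, 1 (2004).
8. B. Batko, M. Gameiro, Y. Hung, W. Kalies, K. Mischaikow, E. Vieira, arXiv:2206.13779 (2022).
9. S. P. Lalley, A. B. Nobel, arXiv:nlin/0604052 (2006).
10. K. McGoff, A. B. Nobel, arXiv:1611.06173 (2016).
11. É. Gassiat, S. Le Corff, L. Lehéricy, *Ann. Statist.* **50**, 303 (2022); arXiv:2006.14226.
12. É. Gassiat, J. Rousseau, *Bernoulli* **22**, 193 (2016).
13. J. Capitao-Miniconi, É. Gassiat, L. Lehéricy, arXiv:2304.09452 (2023).
14. D. L. Donoho, *Ann. Statist.* **16**, 1390 (1988).
15. M. Misiurewicz, *Bull. Acad. Polon. Sci.* **27**, 167 (1979).
16. A. Katok, *Publ. Math. IHÉS* **51**, 137 (1980); A. Katok, L. Mendoza, supplement to A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995).
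17. M. Li, Y. Shi, S. Wang, X. Wang, arXiv:1808.08700 (2018).
18. J. P. M. Heald, J. Stark, *Phys. Rev. Lett.* **84**, 2366 (2000).
19. M. Siefert, A. Kittel, R. Friedrich, J. Peinke, *Europhys. Lett.* **61**, 466 (2003).
20. M. Misiurewicz, *Bull. Acad. Polon. Sci.* **19**, 319 (1971); M. Bronzi, A. Tahzibi, arXiv:1011.2465 (2010), Theorem 7.1.
21. D. S. Ornstein, B. Weiss, *Ann. Probab.* **18**, 905 (1990).
22. W. Hoeffding, *J. Amer. Statist. Assoc.* **58**, 13 (1963).
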